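\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\let\phi\varphi \let\eps\varepsilon \let\bs\boldsymbol
\def\div{\operatorname{div}}\def\curl{\operatorname{curl}}
\def\supp{\operatorname{supp}}
\def\R{\mathbb R}\def\iO{\int_\Omega}\def\dt{\partial_t}
\def\vv{\bs v}\def\uu{\bs u}\def\zz{\bs z}\def\zt{\bs\zeta}\def\nn{\bs n}
\def\ff{\bs f}\def\bg{\bs g}\def\ee{\bs e}\def\UU{\bs U}\def\EE{\bs E}
\def\HH{\bs H}\def\VV{\bs V}\def\XX{\bs X}\def\RR{\bs R}\def\ZZ{\bs Z}
\def\LT#1#2{L^{#1}(0,T;#2)}

\begin{document}
\title{A sharp uniqueness theorem for Brinkman flows with degenerate viscosity and curvature-induced phase separation}
\author{Claude}
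\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Colli, Gilardi, Signori and Sprekels coupled a sixth-order Cahn--Hilliard equation with Brinkman's law in three dimensions. They obtained weak solutions for uniformly positive viscosities, and uniqueness for constant viscosity and mobility. We let both coefficients depend on the phase and allow the viscosity $\eta$ to vanish. Weak solutions exist if $\sqrt\eta$ is locally Lipschitz continuous. They are unique if $\eta^{1/4}$ is locally Lipschitz continuous, which covers all the coefficients of the original existence theorem as well as Darcy's law. For smooth coefficients we find the exact condition: uniqueness holds for all $H^3$ initial data and square integrable forces if and only if $\sqrt\eta$ is of class $C^1$. For instance, it holds for $\eta(s)=s^4$ and fails for $\eta(s)=s^2$. Error estimates for the Darcy limit are also given.
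\end{abstract}

\section{Introduction}

Phase-field energies containing a curvature term are used to describe membranes and amphiphilic mixtures. When such a mixture moves through a porous matrix, its velocity may be determined by Brinkman's law, in which viscous stresses act together with friction. Viscous stresses can matter in one phase and be negligible in the other. It is therefore natural to ask for which nonnegative viscosities the evolution is determined by the data.

Let $\Omega\subset\R^3$ be a smooth bounded domain, with boundary $\Gamma$ and outer unit normal $\nn$, and let $Q:=\Omega\times(0,T)$. We study the system introduced in \cite{CGSS},
\begin{align}
&-\div(\eta(\phi)D\vv-p\mathbb I)+\lambda(\phi)\vv=\mu\nabla\phi+\uu,\quad \div\vv=0&&\text{in }Q,\\
&\dt\phi+\vv\cdot\nabla\phi-\div(m(\phi)\nabla\mu)=S(\phi)&&\text{in }Q,\\
&\mu=-\Delta w+(f'(\phi)+\nu)w,\quad w=-\Delta\phi+f(\phi)&&\text{in }Q,\label{muw}
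\end{align}
with $\phi(0)=\phi_0$ and the boundary conditions
\[
(\eta(\phi)D\vv-p\mathbb I)\nn=\bs0,\qquad \partial_{\nn}\phi=\partial_{\nn}w=\partial_{\nn}\mu=0 .
\]
The unknowns are the velocity $\vv$, whose symmetrized gradient is $D\vv$, the pressure $p$ and the order parameter $\phi$. The functions $\eta,\lambda,m$ and $S$ are the viscosity, friction, mobility and mass source, and $\uu$ is a given force. With $f=F'$, the chemical potential $\mu$ is the first variation of
\[
\mathcal E(\phi)=\frac12\iO|-\Delta\phi+f(\phi)|^2+\nu\iO\Bigl(\frac12|\nabla\phi|^2+F(\phi)\Bigr).
\]

Let us recall the closest results. In \cite[Thm.~2.1]{CGSS}, weak solutions are constructed for uniformly positive $\eta$, and they are shown to be unique when $\eta$ and $m$ are constant. The same restriction is made in the control problem of \cite{CGSS2}. For the Darcy system $\eta\equiv0$, \cite[Thm.~2.2]{CGSS} gives existence through a limit along a subsequence. Wu and Yang \cite{WY} treat variable positive viscosity and mobility for the Navier--Stokes version of the model, and prove uniqueness under extra integrability of the velocity. For fourth-order equations, we mention \cite{CG} on Brinkman flows with variable positive viscosity, \cite{CGGG} on variable mobility in two dimensions, and \cite{BCG} on error estimates for the Darcy limit.

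Our first goal is to remove the constancy assumption from \cite[Thm.~2.1]{CGSS} without adding any other hypothesis, and to extend the theorem to viscosities that vanish. The main tool is an $H^1$ estimate for the Brinkman problem that needs no lower bound for the viscosity. It follows the principle, due to Kohn and Nirenberg \cite{KN} and Oleinik (see \cite{OR}) for scalar equations, that a degenerate elliptic operator preserves regularity when its zeroth-order term dominates the derivatives of its coefficients.

Our second goal is to show where uniqueness ends. At a quadratic zero of $\eta$, a thin shear layer near the corresponding level surface of $\phi$ makes the velocity extremely sensitive to the position of that surface. We use this to construct two solutions with the same data. The general idea of producing nonuniqueness by a force that sustains an instability at the initial time comes from Vishik \cite{Vi} and Albritton, Bru\'e and Colombo \cite{ABC}. The instability used here is a different one.

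The results are stated in Section~\ref{STAT}. Existence is proved in Section~\ref{EX}, uniqueness and continuous dependence in Section~\ref{UN}, and the error estimates in Section~\ref{DA}. Section~\ref{NU} contains the construction of the two solutions.

\section{Notation, assumptions and results}\label{STAT}

We set $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=\{z\in H^2(\Omega):\partial_{\nn}z=0\}$. Boldface letters denote vector fields and their spaces. The subspaces of divergence-free fields in $\HH$ and $\VV$, with no boundary condition, are $\HH_0$ and $\VV_0$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$, $\|\cdot\|_p$ for the norm of $L^p$, $\odot$ for the symmetrized tensor product, and $A$ for $-\Delta$ with Neumann conditions. The normal $\nn$ is extended to a smooth field that equals the gradient of the signed distance near $\Gamma$.

Except for the viscosity, our assumptions are those of \cite{CGSS}:
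\begin{align}
&\lambda,m\text{ are locally Lipschitz},\quad 0<\lambda_*\le\lambda\le\lambda^*,\quad 0<m_*\le m\le m^*;\label{h1}\\
&\nu,\sigma\in\R,\quad S(s)=-\sigma s+h(s)\text{ with $h$ bounded and Lipschitz};\\
&F\in C^4(\R),\quad \lim_{|s|\to\infty}f(s)/s=+\infty,\quad f'\ge-C_1,\nonumber\\
&\qquad |F(s)|\le C_2(|sf(s)|+1),\quad |sf'(s)|\le C_3(|f(s)|+1).
\end{align}
On the viscosity and the data we require that
\begin{align}
&\eta=\alpha^2,\quad\text{where }\alpha:\R\to[0,\infty)\text{ is locally Lipschitz};\label{h4}\\
&\uu\in\LT2\HH,\quad\phi_0\in W.\label{h5}
\end{align}
Every nonnegative $\eta\in C^2(\R)$ satisfies \eqref{h4}. For such $\eta$, Glaeser's theorem \cite{Gl} states that $\sqrt\eta\in C^1(\R)$ if $\eta''$ vanishes at all zeros of $\eta$. The converse follows from Taylor's formula.

For $0\le a\in W^{1,\infty}(\Omega)$ and $\zt\in\HH$, define the distribution $aD\zt:=D(a\zt)-\zt\odot\nabla a$. Let $\XX_a$ be the Hilbert space of the fields $\zt\in\HH_0$ with $aD\zt\in L^2$, endowed with the graph norm. By Korn's inequality, $a\zt\in\VV$ for $\zt\in\XX_a$, and
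\begin{equation}\label{korn}
\|a\zt\|_V\le C_\Omega\bigl(\|aD\zt\|+\|(a+|\nabla a|)\zt\|\bigr).
\end{equation}

A \emph{solution} is a quadruplet $(\vv,\phi,\mu,w)$ with
\begin{align}
&\vv\in\LT2{\HH_0},\quad \alpha(\phi)D\vv\in L^2(Q)^{3\times3},\quad \mu\in\LT2V,\label{r1}\\
&\phi\in H^1(0,T;V^*)\cap\LT\infty W\cap\LT2{H^5(\Omega)},\\
&w\in\LT\infty H\cap\LT2{H^3(\Omega)\cap W},\label{r3}
\end{align}
that satisfies \eqref{muw}, $\phi(0)=\phi_0$ and, a.e.\ in $(0,T)$,
\begin{align}
&(\alpha(\phi)D\vv,\alpha(\phi)D\zt)+(\lambda(\phi)\vv,\zt)=(\mu\nabla\phi+\uu,\zt)&&\forall\,\zt\in\VV_0,\label{e1}\\
&\langle\dt\phi,z\rangle+\iO\vv\cdot\nabla\phi\,z+(m(\phi)\nabla\mu,\nabla z)=(S(\phi),z)&&\forall\,z\in V.\label{e2}
\end{align}
For $\eta>0$ and for $\eta\equiv0$, these are the notions of solution used in \cite{CGSS}.

\begin{theorem}\label{T1}
Assume \eqref{h1}--\eqref{h5}. There is a solution whose norms in \eqref{r1}--\eqref{r3} are bounded by a constant $K_1$ that is independent of $\eta$ and depends only on $\Omega$, $T$, the rest of the structure and a bound for the norms in \eqref{h5}. The solution is unique in each of the following cases:
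\begin{itemize}
\item[\rm(U1)] $\eta^{1/4}$ is locally Lipschitz continuous;
\item[\rm(U2)] $\sqrt\eta\in C^1(\R)$ and $\phi_0\in H^3(\Omega)\cap W$.
\end{itemize}
\end{theorem}

Case (U1) contains every positive locally Lipschitz viscosity, the Darcy case $\eta\equiv0$, and transitions between the two such as $\eta(s)=(s^+)^4$. Case (U2) allows $|s|^k$ and $(s^+)^k$ for every $k>2$. The next result shows that $|s|^2$ cannot be included.

\begin{theorem}\label{T2}
Assume \eqref{h1}--\eqref{h4} with $\eta,\lambda,m,h,F\in C^\infty(\R)$, and suppose that $\eta(s_0)=0<\eta''(s_0)$ for some $s_0$. Then there are $\phi_0\in C_c^\infty(\Omega)$ and $\uu\in\LT2\HH$ that admit two solutions with $\phi_1(t)\ne\phi_2(t)$ for all small $t>0$.
\end{theorem}

\begin{corollary}\label{C}
Assume \eqref{h1}--\eqref{h4} with $\eta,\lambda,m,h,F\in C^\infty(\R)$. The solution is unique for all $\phi_0\in H^3(\Omega)\cap W$ and $\uu\in\LT2\HH$ if and only if $\sqrt\eta\in C^1(\R)$. If $\eta$ is real analytic, the same equivalence holds with $\phi_0\in W$.
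\end{corollary}

The first assertion follows from Theorems~\ref{T1} and~\ref{T2} and Glaeser's theorem. For the second, the zeros of an analytic $\eta\not\equiv0$ with $\sqrt\eta\in C^1$ are isolated and of order at least four, so (U1) holds. We do not decide uniqueness when $\sqrt\eta\in C^1$, (U1) fails and $\phi_0\notin H^3(\Omega)$.

To state the last two results, we measure the distance between two solutions by
\[
\mathsf D:=\|\phi_1-\phi_2\|_{C^0([0,T];V)\cap\LT2{H^4(\Omega)}}+\|\mu_1-\mu_2\|_{\LT2H}+\|w_1-w_2\|_{\LT2W}.
\]

\begin{theorem}\label{T3}
Assume \eqref{h1}--\eqref{h5} and either {\rm(U1)} or {\rm(U2)} for two sets of data $(\phi_{0,i},\uu_i)$. Then
\[
\mathsf D\le K_2\bigl(\|\phi_{0,1}-\phi_{0,2}\|_V+\|\uu_1-\uu_2\|_{\LT2\HH}\bigr),
\]
where $K_2$ depends only on $\Omega$, $T$, the structure and a bound for the norms of the data, including $\|\phi_{0,i}\|_{H^3}$ in case {\rm(U2)}.
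\end{theorem}

\begin{theorem}\label{T4}
Assume \eqref{h1}--\eqref{h5}. Let the first solution be any solution obeying the bound $K_1$, and let the second be the solution for $\eta\equiv0$ with the same data. Put $\bar\eta:=\|\eta(\phi_1)\|_{L^\infty(Q)}$. Then $\mathsf D\le K_3\,\bar\eta^{1/2}$. If $\uu\in\LT2\VV$, then $\mathsf D\le K_4\,\bar\eta$. The constants $K_3$ and $K_4$ do not depend on $\eta$.
\end{theorem}

We use elliptic regularity for $A$, interpolation, the embedding $V\subset L^6(\Omega)$ and the inequalities
\begin{equation}\label{agmon}
\|z\|_3\le C_\Omega\|z\|^{1/2}\|z\|_V^{1/2},\qquad \|z\|_\infty\le C_\Omega\|z\|_V^{1/2}\|z\|_{H^2}^{1/2}.
\end{equation}
The letter $c$ stands for constants that may vary from one occurrence to the next. They never depend on time or on regularization parameters.

\section{Existence of solutions}\label{EX}

\step{The degenerate Brinkman problem}
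We first show that \eqref{e1} determines the velocity. The argument combines Friedrichs' commutator lemma with mollifiers of the type used in \cite{EG}.

\begin{lemma}\label{dens}
For $0\le a\in W^{1,\infty}(\Omega)$, the space $\VV_0\cap C^\infty(\overline\Omega)^3$ is dense in $\XX_a$.
\end{lemma}

\begin{proof}
Let $Y_\eps(x):=x-2\eps\nn(x)$. For small $\eps$ and $x\in\overline\Omega$, the closed ball of radius $\eps$ about $Y_\eps(x)$ lies in $\Omega$. With a standard mollifier $\varrho_\eps$, set
\[
M_\eps\zt:=\det(\nabla Y_\eps)(\nabla Y_\eps)^{-1}(\varrho_\eps*\zt)\circ Y_\eps .
\]
For $\zt\in\HH_0$, this field is smooth, divergence free by Piola's identity, and tends to $\zt$ in $\HH$. The operators $M_\eps$ are uniformly bounded on $\VV$. The kernel of $aM_\eps-M_\eps a$ is supported in $|x-x'|\le c\eps$ and contains the factor $a(x)-a(x')$. Hence it and its $x$-gradient are bounded by $c\eps^{-3}$. It follows that $\|aM_\eps\zt\|_V\le c(\|a\zt\|_V+\|\zt\|)$. Thus $M_\eps\zt\to\zt$ weakly in $\XX_a$ for $\zt\in\XX_a$, and a weakly dense subspace is dense.
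\end{proof}

Let $\lambda_*\le q\le\lambda^*$ and $\bg\in\HH$. By Lemma~\ref{dens} and the Lax--Milgram theorem, exactly one $\zz=:B[a,q]\bg\in\XX_a$ satisfies
\begin{equation}\label{B}
\mathcal B(\zz,\zt):=(aD\zz,aD\zt)+(q\zz,\zt)=(\bg,\zt)
\end{equation}
for all $\zt\in\VV_0$, or equivalently for all $\zt\in\XX_a$. The operator $B[a,q]$ is symmetric on $\HH$, and
\begin{equation}\label{Bb}
\|aD\zz\|^2+\lambda_*\|\zz\|^2\le\lambda_*^{-1}\|\bg\|^2 .
\end{equation}
With $B_\phi:=B[\alpha(\phi),\lambda(\phi)]$, equation \eqref{e1} reads $\vv=B_\phi(\mu\nabla\phi+\uu)$.

\begin{lemma}\label{stab}
Let $a_n,a$ and $q_n,q$ be as above for a.e.\ time. Suppose that $a_n\to a$ in $C^0(\overline Q)\cap\LT2V$, $q_n\to q$ in $C^0(\overline Q)$, and $\bg_n\to\bg$ weakly in $\LT2\HH$. Then $B[a_n,q_n]\bg_n\to B[a,q]\bg$ weakly in $\LT2\HH$.
\end{lemma}

\begin{proof}
By \eqref{Bb}, $\zz_n:=B[a_n,q_n]\bg_n$ and $a_nD\zz_n$ are bounded in $L^2(Q)$. If $\zz$ is the weak limit of a subsequence, then $D(a_n\zz_n)-\zz_n\odot\nabla a_n\to aD\zz$ in distributions, hence weakly in $L^2(Q)$. So $\zz$ solves \eqref{B} for a.e.\ time, which identifies it.
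\end{proof}

To check the hypothesis, we use that composition with a Lipschitz function is continuous on $V$ \cite{MM}.

\step{Passage to the limit}
We use the following result from \cite[Thm.~2.1 and Sect.~4]{CGSS}. If $\eta$ is Lipschitz and lies between two positive constants, there is a solution whose norms in \eqref{r1}--\eqref{r3} are bounded by a constant $K_1$ as in Theorem~\ref{T1}. The constant is independent of $\eta$ because the viscosity enters its derivation only through the nonnegative term in
\[
\frac{\rm d}{{\rm d}t}\mathcal E(\phi)+\iO\bigl(\eta(\phi)|D\vv|^2+\lambda(\phi)|\vv|^2+m(\phi)|\nabla\mu|^2\bigr)=\iO(\uu\cdot\vv+S(\phi)\mu).
\]
In particular, $|\phi|\le R$ with $R$ independent of $\eta$.

Let $\tilde\alpha\ge0$ be bounded, Lipschitz and equal to $\alpha$ on $[-R,R]$. Apply this result to $\eta_n:=(\tilde\alpha+1/n)^2$. A subsequence of the solutions converges weakly star in the spaces \eqref{r1}--\eqref{r3}, and $\phi_n\to\phi$ strongly in $C^0([0,T];W^{1,4}(\Omega))$ by the Aubin--Lions--Simon theorem. Hence $\phi_n\to\phi$ uniformly, $\mu_n\nabla\phi_n\to\mu\nabla\phi$ weakly in $\LT2\HH$, and $\vv_n\cdot\nabla\phi_n\to\vv\cdot\nabla\phi$ weakly in $\LT2{L^{4/3}(\Omega)}$. We can therefore pass to the limit in \eqref{muw} and \eqref{e2}, and Lemma~\ref{stab} gives \eqref{e1}. The bound $K_1$ persists by lower semicontinuity.

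\section{Uniqueness and continuous dependence}\label{UN}

\step{Regularity for the Brinkman problem}
The constants in the next lemma do not involve the minimum of $a$.

\begin{lemma}\label{key}
There is $\delta_0>0$, depending only on $\Omega,\lambda_*,\lambda^*$, with the following property. Let $a,q\in W^{1,\infty}(\Omega)$ satisfy $\min a>0$, $\lambda_*\le q\le\lambda^*$ and $|\nabla a|\le\delta_0+Ka$ for some $K\ge0$. Then, for $\bg\in\VV$ and $\zz=B[a,q]\bg$,
\begin{equation}\label{H1}
\|\zz\|_V\le c\bigl(\|\bg\|_V+(1+K)\|a\nabla\zz\|\bigr),
\end{equation}
where $c$ depends only on $\Omega,\lambda_*,\lambda^*$ and a bound for $a$ and $q$ in $W^{1,6}(\Omega)$.
\end{lemma}

\begin{proof}
Since $\div:\VV\to H$ is onto, there is $p\in H$ with $\mathcal B(\zz,\zt)-(p,\div\zt)=(\bg,\zt)$ for all $\zt\in\VV$. Replacing $\zt$ by $\zt/a^2$ shows that $(\zz,p/a^2)$ solves the traction-free Stokes problem with constant viscosity and a force in $\HH$. Hence $\zz\in H^2(\Omega)^3$ and $p\in V$ (see \cite[Sect.~IV.7]{BF}). We claim that
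\begin{equation}\label{claim}
\|\zz\|_V\le C_0\mathcal R,\qquad \mathcal R:=\|\bg\|_V+\|(a+|\nabla a|)(|\zz|+|\nabla\zz|)\|+\|(1+|\nabla q|)\zz\| .
\end{equation}
Here $C_0$, like all constants in the proof of the claim, depends only on $\Omega,\lambda_*,\lambda^*$.

We begin with the tangential derivatives. Let $\Pi:=\mathbb I-\nn\otimes\nn$ and $\Theta:=(\nabla\zz)\Pi$. Let $\ZZ$ be a column of $\Pi$, so that $\ZZ\cdot\nn=0$ on $\Gamma$. If $\div\zt=0$, then
\[
\mathcal L\zt:=\curl(\zt\times\ZZ)=(\ZZ\cdot\nabla)\zt-(\zt\cdot\nabla)\ZZ+\zt\div\ZZ
\]
is divergence free as well. For smooth $\zt\in\VV_0$, the leading part of $\mathcal B(\mathcal L\zz,\zt)+\mathcal B(\zz,\mathcal L\zt)$ is
\[
\iO a^2\ZZ\cdot\nabla(D\zz:D\zt)+\iO q\,\ZZ\cdot\nabla(\zz\cdot\zt).
\]
The rest is bounded by $c\iO\bigl(a^2(|\zz|+|\nabla\zz|)(|\zt|+|\nabla\zt|)+|\zz||\zt|\bigr)$. We integrate by parts in the leading part and in $\mathcal B(\zz,\mathcal L\zt)=(\bg,\mathcal L\zt)$. No boundary terms appear, so
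\[
|\mathcal B(\mathcal L\zz,\zt)|\le c\mathcal R\bigl(\|\zt\|+\|a\zt\|+\|a\nabla\zt\|\bigr).
\]
By density we may take $\zt=\mathcal L\zz$. For this field, \eqref{korn} gives $\|a\zt\|+\|a\nabla\zt\|\le c(\|aD\zt\|+\mathcal R)$. Young's inequality then yields $\|\mathcal L\zz\|+\|a\nabla\mathcal L\zz\|\le c\mathcal R$. The columns of $\Theta$ are the fields $(\ZZ\cdot\nabla)\zz$, so
\begin{equation}\label{tang}
\|\Theta\|+\|a\Theta\|+\|a\nabla\Theta\|\le c\mathcal R .
\end{equation}

Next, we estimate $\bs\omega:=\curl\zz$. On $\Gamma$ the boundary condition gives $\Pi(D\zz)\nn=\bs0$, that is, $\Pi(\nabla\zz)\nn=-\Theta^\top\nn$. Thus $\nabla\zz=\Theta+((\nabla\zz)\nn)\otimes\nn$ has the same skew part on $\Gamma$ as $\Theta-(\Theta^\top\nn)\otimes\nn$. Consequently there is a field $\tilde{\bs\omega}$, linear in $\Theta$ with smooth coefficients, such that $\bs\xi:=\bs\omega-\tilde{\bs\omega}\in H^1_0(\Omega)^3$. Multiply the equation
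\[
\tfrac12a^2\curl\bs\omega-2a(D\zz)\nabla a+q\zz+\nabla p=\bg
\]
by $\curl\bs\xi$ and integrate. The pressure drops out, and we obtain
\begin{align*}
\tfrac12\|a\curl\bs\xi\|^2+(q\bs\xi,\bs\xi)
&=\bigl(2(D\zz)\nabla a-\tfrac12a\curl\tilde{\bs\omega},\,a\curl\bs\xi\bigr)\\
&\quad+(\curl\bg-\nabla q\times\zz-q\tilde{\bs\omega},\bs\xi).
\end{align*}
By \eqref{tang}, $\|\bs\xi\|\le c\mathcal R$, and hence $\|\bs\omega\|\le c\mathcal R$.

A symmetric trace-free matrix $G$ with $G\Pi(x)=0$ has rank at most one, and therefore vanishes. By compactness of $\overline\Omega$, it follows that $|\nabla\zz|\le c(|\bs\omega|+|\Theta|)$ pointwise. This proves \eqref{claim}.

Finally, take $\delta_0:=1/(4C_0)$. Then $\||\nabla a|\nabla\zz\|\le\delta_0\|\zz\|_V+K\|a\nabla\zz\|$. The terms of $\mathcal R$ containing the undifferentiated $\zz$ are bounded by $c\|\zz\|_3\le\delta_0\|\zz\|_V+c\|\bg\|$, with $c$ as in the statement. Absorbing $2\delta_0\|\zz\|_V$ gives \eqref{H1}.
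\end{proof}

\step{Regularity of the phase variable}
In the rest of this section, $c$ may depend on the norms \eqref{r1}--\eqref{r3} of the solutions considered and, in case (U2) and in the next lemma, on the $H^3$ norms of their initial data.

\begin{lemma}\label{H3}
If $\phi_0\in H^3(\Omega)\cap W$, then every solution satisfies $\|\phi\|_{\LT\infty{H^3(\Omega)}}\le c$.
\end{lemma}

\begin{proof}
For $0<\eps\le1$, let $P:=(1+\eps A)^{-1}$, $y:=(w,APw)$ and $|z|_\eps^2:=\|z\|^2+\eps\|\nabla z\|^2$. Spectral calculus gives $\|\nabla Pw\|^2\le y$, $\|w-Pw\|^2\le\eps y$ and $|Pz|_\eps\le\|z\|$. Since $A\phi=w-f(\phi)$ and $f(\phi)$ is bounded in $V$, we have
$\|P\phi\|_{H^3}+\eps^{-1/2}\|\phi-P\phi\|_W\le c(1+y)^{1/2}$. Hence, for $z\in V$,
\begin{equation}\label{mult}
\|z\nabla\phi\|\le\|\nabla P\phi\|_\infty\|z\|+\|\nabla(\phi-P\phi)\|_3\|z\|_6\le c(1+y)^{1/2}|z|_\eps .
\end{equation}
Choose $z:=(A+f'(\phi))APw\in\LT2V$. Since $\dt w=(A+f'(\phi))\dt\phi$ in $\LT2{(H^3(\Omega)\cap W)^*}$, the function $y$ is absolutely continuous and $y'=2\langle\dt\phi,z\rangle$. Moreover, $f'(\phi)$ is bounded in $W$, so
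\[
|AP\mu-z|_\eps=\bigl|PA((f'(\phi)+\nu)w)-f'(\phi)PAw\bigr|_\eps\le c\|w\|_W .
\]
Writing $\mu=P\mu+\eps AP\mu$ and integrating by parts, we find
\begin{align*}
(m(\phi)\nabla\mu,\nabla z)&=\iO m(\phi)\bigl(z\,AP\mu+\eps\nabla z\cdot\nabla AP\mu\bigr)-\iO z\,\nabla m(\phi)\cdot\nabla P\mu\\
&\ge m_*|z|_\eps^2-c\|w\|_W|z|_\eps-c\|\nabla\mu\|\,\|z\nabla\phi\|.
\end{align*}
Thus \eqref{e2} and \eqref{mult} give $y'\le c(1+\|w\|_W^2+\|\nabla\mu\|^2+\|\vv\|^2)(1+y)$. Since $y(0)\le\|\nabla w(0)\|^2\le c$, Gronwall's lemma bounds $y$ uniformly in $\eps$. Letting $\eps\to0$, we bound $w$ in $\LT\infty V$, and elliptic regularity concludes the proof.
\end{proof}

\step{Dependence of the velocity on the phase}
Consider two solutions, and set
\[
\Lambda:=1+\|\phi_1\|_{H^3}^{1/2}+\|\phi_2\|_{H^3}^{1/2}.
\]
By \eqref{agmon} and interpolation between $H^2$ and $H^5$,
\begin{equation}\label{Lam}
\|\nabla\phi_i\|_\infty+\|\nabla^2\phi_i\|_3\le c\Lambda,\qquad \|\Lambda\|_{L^{12}(0,T)}\le c .
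\end{equation}

\begin{lemma}\label{lip}
In cases {\rm(U1)} and {\rm(U2)}, for a.e.\ time and all $\ff\in\HH$, $\bg\in\VV$,
\[
|((B_{\phi_1}-B_{\phi_2})\ff,\bg)|\le c\,\|\phi_1-\phi_2\|_\infty\|\ff\|\bigl(\|\bg\|_V+\Lambda^2\|\bg\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $a_i:=\alpha(\phi_i)$ and $q_i:=\lambda(\phi_i)$. For $\tau\in[0,1]$ and $\eps\in(0,1]$, put
\[
a:=\tau a_1+(1-\tau)a_2+\eps,\quad q:=\tau q_1+(1-\tau)q_2,\quad \bs y:=B[a,q]\ff,\quad\zz:=B[a,q]\bg .
\]
In case (U1) we have $|\nabla a|\le c\,a^{1/2}(|\nabla\phi_1|+|\nabla\phi_2|)$. This implies $|\nabla a|\le\delta_0+c\Lambda^2a$ and
\[
\||\nabla a|\zz\|\le c\|a^{1/2}\zz\|_3\le c\|a\zz\|_V^{1/2}\|\zz\|^{1/2}.
\]
Then \eqref{korn} and \eqref{Bb} give $\|a\nabla\zz\|\le c\|\bg\|$.

In case (U2), the gradients $\nabla\phi_i$ are bounded by Lemma~\ref{H3}. The continuous function $\alpha'$ vanishes at the zeros of $\alpha$, so $|\alpha'|\le\delta+c_\delta\alpha$ on a given bounded interval, for every $\delta>0$. Hence $|\nabla a|\le\delta_0+ca$, and again $\|a\nabla\zz\|\le c\|\bg\|$.

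In both cases Lemma~\ref{key} yields $\|\zz\|_V\le c(\|\bg\|_V+\Lambda^2\|\bg\|)$. Differentiating \eqref{B} in $\tau$, we obtain
\[
\frac{\rm d}{{\rm d}\tau}(\bs y,\bg)=-2\iO(a_1-a_2)\,aD\bs y:D\zz-\iO(q_1-q_2)\,\bs y\cdot\zz .
\]
By \eqref{Bb}, the modulus of the right-hand side is at most $c\|\phi_1-\phi_2\|_\infty\|\ff\|\|\zz\|_V$. We integrate in $\tau$ and let $\eps\to0$ by means of Lemma~\ref{stab}.
\end{proof}

\step{The basic estimate}
Denote the differences of the two solutions and forces by $\vv,\phi,\mu,w,\uu$. Set
\[
\zeta:=\phi+A\phi,\quad X:=\|\phi\|_V,\quad Y:=\|\phi\|_{H^4},\quad \ff_i:=\mu_i\nabla\phi_i+\uu_i,\quad \bg:=\zeta\nabla\phi_1 .
\]
Note that $A\phi_i=w_i-f(\phi_i)\in W$ for a.e.\ time and that $\ff_i\in\LT2\HH$. Interpolation and \eqref{agmon} give
\begin{equation}\label{int}
\begin{gathered}
\|\phi\|_\infty\le cX^{5/6}Y^{1/6},\qquad \|\phi\|_W+\|\zeta\|_3+\|\bg\|\le cX^{1/2}Y^{1/2},\\
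\|\zeta\|_\infty+\|\nabla\zeta\|_3+\|\bg\|_V\le cX^{1/6}Y^{5/6}.
\end{gathered}
\end{equation}
By \eqref{muw}, $\mu_i=A^2\phi_i+G(\phi_i)$, where
\begin{equation}\label{G}
G(z):=(2f'(z)+\nu)Az-f''(z)|\nabla z|^2+(f'(z)+\nu)f(z).
\end{equation}
Since $f''$ is locally Lipschitz, $\|\mu-A\zeta\|\le c\|\phi\|_W$ and $\|\mu\|+\|w\|_W\le cY$.

We test the difference of the equations \eqref{e2} with $\zeta$. The principal term satisfies
\begin{align*}
(m(\phi_1)\nabla\mu,\nabla\zeta)&=(\mu,\,m(\phi_1)A\zeta-\nabla m(\phi_1)\cdot\nabla\zeta)\\
&\ge m_*\|A\zeta\|^2-cY(\|\phi\|_W+\|\nabla\zeta\|_3)\ge c_1Y^2-cX^2
\end{align*}
for some $c_1>0$. By \eqref{int},
\[
|((m(\phi_1)-m(\phi_2))\nabla\mu_2,\nabla\zeta)|\le c\|\mu_2\|_VXY,\qquad \iO|\vv_2\cdot\nabla\phi\,\zeta|\le c\|\ff_2\|XY,
\]
and the source term is bounded by $cXY$. The remaining term is $(\vv,\bg)$.

Let $B_i$ be the Brinkman operator of the $i$-th solution, so that $\vv=B_1(\ff_1-\ff_2)+(B_1-B_2)\ff_2$. By \eqref{Bb}, \eqref{Lam} and \eqref{int},
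\begin{align*}
|(B_1(\ff_1-\ff_2),\bg)|&\le c\bigl(\Lambda Y+\|\mu_2\|_V\|\phi\|_W+\|\uu\|\bigr)\|\bg\|\\
&\le c\bigl(\Lambda X^{1/2}Y^{3/2}+\|\mu_2\|_VXY+\|\uu\|Y\bigr).
\end{align*}
Put $k:=\Lambda^{12}+\|\mu_2\|_V^2+\|\ff_2\|^2\in L^1(0,T)$. Young's inequality gives
\begin{equation}\label{basic}
(X^2)'+c_1Y^2\le ckX^2+c\|\uu\|^2+2|((B_1-B_2)\ff_2,\bg)| .
\end{equation}
The constants in \eqref{basic} do not involve the viscosity, and the two solutions may even correspond to different viscosities.

\step{Conclusions}
By Lemma~\ref{lip} and \eqref{int}, the last term of \eqref{basic} is at most
\[
c\|\ff_2\|\bigl(XY+\Lambda^2X^{4/3}Y^{2/3}\bigr)\le\frac{c_1}2Y^2+c\bigl(\|\ff_2\|^2+\|\ff_2\|^{3/2}\Lambda^3\bigr)X^2\le\frac{c_1}2Y^2+ckX^2 .
\]
Gronwall's lemma yields the estimate of Theorem~\ref{T3}, with a constant depending on the norms of the two solutions. For equal data we get $\phi_1=\phi_2$, and then \eqref{muw} and \eqref{B} show that all components coincide. This completes the proof of Theorem~\ref{T1}. The solutions therefore obey the bound $K_1$, and Theorem~\ref{T3} follows.

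\section{Proof of Theorem~\ref{T4}}\label{DA}

We use \eqref{basic} with $B_1=B[a,q_1]$ and $B_2=B[0,q_2]$, where $a:=\alpha(\phi_1)$ and $q_i:=\lambda(\phi_i)$. Let $B':=B[0,q_1]$. The term $((B'-B_2)\ff_2,\bg)$ is estimated as above, by Lemma~\ref{lip} with $\alpha\equiv0$.

Lemma~\ref{key} with a constant weight $\eps\to0$, together with Lemma~\ref{stab}, shows that $B'$ is bounded on $\VV$. Let $\bs y:=B_1\ff_2$. Testing the equations for $\bs y$ and $B'\bg$ with each other, we get
\[
|((B'-B_1)\ff_2,\bg)|=|(aD\bs y,aDB'\bg)|\le c\,\bar\eta^{1/2}\|aD\bs y\|\,X^{1/6}Y^{5/6}.
\]
By \eqref{Bb}, this is at most $\frac{c_1}8Y^2+c\bar\eta\|\ff_2\|^2$, and Gronwall's lemma gives the first assertion.

Now let $\uu\in\LT2\VV$. Then $\|\ff_2\|_V\le c\Lambda\|\mu_2\|_V+\|\uu\|_V$ is bounded in $L^{12/7}(0,T)$. Test the difference of the equations for $\bs y$ and $B'\ff_2$ with $\bs y-B'\ff_2$. This gives $\|aD\bs y\|\le\|aDB'\ff_2\|\le c\bar\eta^{1/2}\|\ff_2\|_V$. The term above is then bounded by
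\[
c\bar\eta\|\ff_2\|_VX^{1/6}Y^{5/6}\le\frac{c_1}8Y^2+c\|\ff_2\|_V^{12/7}(\bar\eta^2+X^2),
\]
and Gronwall's lemma gives the second assertion.

\section{Proof of Theorem~\ref{T2}}\label{NU}

We may assume that $0\in\Omega$. Set
\[
\beta:=\frac1{50},\quad\lambda_0:=\lambda(s_0),\quad m_0:=m(s_0),\quad c_0:=\frac{\lambda_0}{\beta(1+\beta)},\quad\kappa:=\Bigl(\frac{4c_0}{\eta''(s_0)}\Bigr)^{1/2}.
\]
Fix $\phi_0\in C_c^\infty(\Omega)$ with $\phi_0=s_0+\kappa x_3$ near the origin. There, $\eta(\phi_0)=2c_0x_3^2+O(|x_3|^3)$.

The plan is as follows. We first find a singular flow for the viscosity $2c_0x_3^2$, and the displacement of the phase that this flow produces. We then design a thin shear layer in which that displacement, by changing the viscosity, creates the stress needed to drive the singular flow. A fixed point argument removes the errors.

\step{The model operator}
For $y=(y',y_3)\in\R^3$, let
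\[
L_*\UU:=-2c_0\div(y_3^2D\UU)+\lambda_0\UU .
\]
Let $\mathcal D$ be the set of pairs $(\UU,P)$ of class $C_c^\infty(\R^3)$ with $\div\UU=0$.

\begin{lemma}\label{range}
The fields $L_*\UU+\nabla P$ with $(\UU,P)\in\mathcal D$ are dense in $L^2(\R^3)^3$.
\end{lemma}

\begin{proof}
Let $\zz$ be orthogonal to all of them. Then $\div\zz=0$. By approximation, $(\zz,L_*\UU)=0$ whenever $\UU$ is the curl of a Schwartz field. In Fourier variables this gives
\[
\int\overline{\hat\zz}\cdot\bigl(-2c_0\,\partial_{\xi_3}^2(\xi\odot\hat\UU)\,\xi+\lambda_0\hat\UU\bigr)\,{\rm d}\xi=0
\]
for all $\hat\UU\in C_c^\infty(\{\xi'\ne0\})$ orthogonal to $\xi$. In a smooth orthonormal frame of $\xi^\perp$, this is a system of ordinary differential equations in $\xi_3$ with smooth coefficients and leading part $-c_0|\xi|^2\partial_{\xi_3}^2$. Hence $\partial_{\xi_3}\hat\zz\in L^2_{\rm loc}(\{\xi'\neq0\})$.

We may therefore take $\hat\UU=\chi^2\hat\zz$ with $\chi=\chi_0(\xi')\chi_1(\xi_3/n)$. Here $\chi_0\in C_c^\infty(\R^2\setminus\{0\})$ and $\chi_1\in C_c^\infty(\R)$ are real, and $\chi_1=1$ on $[-1,1]$. We obtain
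\[
\int\bigl(2c_0|\partial_{\xi_3}(\chi\,\xi\odot\hat\zz)|^2+\lambda_0\chi^2|\hat\zz|^2\bigr)=2c_0\int|\partial_{\xi_3}\chi|^2|\xi\odot\hat\zz|^2\le c\int_{|\xi_3|\ge n}|\hat\zz|^2 .
\]
Letting $n\to\infty$ shows that $\zz=\bs0$.
\end{proof}

Since $\lambda_0\|\UU\|\le\|L_*\UU+\nabla P\|$ on $\mathcal D$, the map $L_*\UU+\nabla P\mapsto\UU$ extends to a bounded operator $B_*$ on $L^2(\R^3)^3$. Its values are divergence free. It commutes with horizontal translations and with rotations about the $y_3$-axis.

Write $\nabla^\perp:=(\partial_3,0,-\partial_1)$. For functions $b(y')$ and $g(y_3)$, a direct computation gives
\begin{equation}\label{Lperp}
L_*\nabla^\perp(bg)=b\,(\lambda_0g-c_0y_3^2g'')'\,\ee_1+\bs r(b,g).
\end{equation}
The components of $\bs r(b,g)$ are linear combinations of products of $y_3^ig^{(k)}$, $0\le k\le i\le2$, with derivatives of $b$ of order at most three.

Fix $g$, smooth away from $0$, with $g(r)=r^{-\beta}$ on $(0,1]$ and $g=0$ outside $(0,2)$. On $\{y_3\ne0\}$, define pointwise
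\[
\UU_b:=\nabla^\perp(bg),\qquad\EE_b:=L_*\UU_b .
\]
By the choice of $c_0$, the first term in \eqref{Lperp} vanishes for $0<y_3<1$. As $\beta<1/2$, it follows that $\|\EE_b\|+\|\UU_b\cdot\ee_3\|\le c\|b\|_{H^3(\R^2)}$. The first component of $\UU_b$ is not square integrable when $b\neq0$.

\begin{lemma}\label{prof}
There are $\gamma\ge1$ and $0\ne b\in C_c^\infty(\R^2)$ with the following property. For every $\delta>0$, there are $(\UU^r,P)\in\mathcal D$ and $\Psi\in C_c^\infty(\R^3)$ such that $\Psi\ge3$ on $\supp b\times\{0\}$ and
\begin{equation}\label{profile}
\|\EE_b+L_*\UU^r+\nabla P\|\le\delta,\qquad\|\gamma\Psi-m_0\Delta^3\Psi+\kappa(\UU_b+\UU^r)\cdot\ee_3\|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\Psi_b:=\kappa(\gamma-m_0\Delta^3)^{-1}\bigl(g\,\partial_1b+(B_*\EE_b)\cdot\ee_3\bigr)\in H^6(\R^3).
\]
The map $b\mapsto\Psi_b(\cdot,0)$ is bounded from $H^3(\R^2)$ to $H^{11/2}(\R^2)$ and commutes with translations. It is therefore a Fourier multiplier whose symbol is $O((1+|\xi'|)^{-5/2})$. This symbol is integrable, so $\Psi_b(\cdot,0)=k_\gamma*b$ with $k_\gamma$ continuous. The rotation by $\pi$ about the $y_3$-axis changes $\UU_b$ into $\UU_{\tilde b}$, where $\tilde b(y')=-b(-y')$. Hence $k_\gamma$ is odd.

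We show that $k_\gamma\not\equiv0$ for large $\gamma$. Take $b\in C_c^\infty(\R^2)$ with $\partial_1b(0)=1$. All horizontal derivatives of $\zz:=B_*\EE_b$ are square integrable. The same holds for $\partial_3z_3=-\partial_1z_1-\partial_2z_2$, so $z_3$ is bounded. Let $\mathcal G$ be the kernel of $(1-\Delta^3)^{-1}$, which is radial, bounded and rapidly decreasing, and let $r^6:=m_0/\gamma$. As $\gamma\to\infty$, dominated convergence gives
\[
\frac{\gamma r^\beta}\kappa\Psi_b(0)=r^\beta\int\mathcal G(y)\bigl(g(ry_3)\partial_1b(ry')+z_3(ry)\bigr){\rm d}y\ \to\ \frac12\int\mathcal G(y)|y_3|^{-\beta}{\rm d}y .
\]
By Fourier transformation, the limit is a positive multiple of $\int_\R|\xi_3|^{\beta-1}(1+\xi_3^6)^{-1}{\rm d}\xi_3>0$.

Fix $\gamma\ge1$ and $y_0'$ with $k_\gamma(y_0')\ne0$. We now choose $b$ anew, as a smooth approximation of the difference of the Dirac masses at $0$ and $y_0'$, supported close to these points. Since $k_\gamma$ is continuous and odd, $k_\gamma*b$ is close to $k_\gamma(y_0')$ near both points. After multiplying $b$ by a constant, we have $\Psi_b\ge4$ on $\supp b\times\{0\}$.

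By Lemma~\ref{range}, $\EE_b+L_*\UU^r+\nabla P$ can be made arbitrarily small in $L^2$, and then so is $\UU^r+B_*\EE_b$. It remains to take $\Psi$ close to $\Psi_b$ in $H^6(\R^3)$.
\end{proof}

\step{Cutting off the singularity}
Take $g_\sharp\in C^\infty(\R)$ equal to $0$ for $r\le1$ and to $r^{-\beta}$ for $r\ge2$. Then $j:=\lambda_0g_\sharp-c_0r^2g_\sharp''$ is supported in $[1,2]$. Adding $\chi\in C_c^\infty(1,2)$ to $g_\sharp$ changes $\int j/r$ by $\lambda_0\int\chi/r$ and $\int j$ by $(\lambda_0-2c_0)\int\chi$. Since $\lambda_0\ne2c_0$, we can arrange that both integrals vanish. There is then a smooth function $J$, supported in $[1,2]$, with
\begin{equation}\label{J}
j(r)=\frac{2c_0}\kappa\,rJ''(r).
\end{equation}
For $0<\eps<1/2$, let $g_\eps(r):=\eps^{-\beta}g_\sharp(r/\eps)$ for $r\le1$ and $g_\eps(r):=g(r)$ for $r>1$. Put $\mathbb S:=\ee_1\otimes\ee_3+\ee_3\otimes\ee_1$ and
\[
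\UU^\eps:=\nabla^\perp(bg_\eps),\qquad\Sigma^\eps:=\eps^{-\beta}b(y')j(y_3/\eps)\,\mathbb S,\qquad\EE^\eps:=L_*\UU^\eps-\div\Sigma^\eps .
\]
These fields are supported in a fixed ball and vanish for $y_3<\eps$. By \eqref{Lperp}, $\EE^\eps$ equals $\EE_b$ for $y_3>2\eps$ and is $O(\eps^{-\beta})$ for $\eps\le y_3\le2\eps$. Therefore
\begin{equation}\label{Ueps}
\begin{gathered}
|\UU^\eps|+y_3|\nabla\UU^\eps|\le c\,y_3^{-1-\beta}\quad\text{for }y_3\ge\eps,\\
\EE^\eps\to\EE_b\quad\text{and}\quad\UU^\eps\cdot\ee_3\to\UU_b\cdot\ee_3\quad\text{in $L^2(\R^3)$ as }\eps\to0 .
\end{gathered}
\end{equation}

\step{Scales and linear estimates}
We work on $(0,T_0)$, with $T_0$ small, and set
\[
d:=t^{1/5},\quad\eps:=t^{1/2},\quad\ell:=d\eps=t^{0.7},\quad s:=-5/d,\quad\varpi:=e^{\gamma s},\quad\omega:=\varpi d^{-6}.
\]
Thus $s'=d^{-6}$ and $\varpi'=\gamma\omega$, and $\varpi$ vanishes to infinite order at $t=0$. From now on, all profiles are evaluated at $y=x/d$.

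The number $\delta$ in Lemma~\ref{prof} will be chosen before $T_0$. Constants $c_*$ are independent of $\delta$ and $T_0$, whereas constants $c$ may depend on $\delta$ but not on $T_0$. The symbol $o(1)$ denotes quantities that tend to zero as $T_0\to0$ for fixed $\delta$, uniformly in $t$ and in the set $\mathcal K$ defined below.

Let $\|z\|_{k,d}:=d^{-3/2}\|(1+d^2A)^{k/2}z\|$. Then
\begin{equation}\label{scaled}
\begin{gathered}
\|z\|_{H^k}\le c_*d^{3/2-k}\|z\|_{k,d}\ \ (0\le k\le5),\qquad d^k\|\nabla^kz\|_\infty\le c_*\|z\|_{k+2,d}\ \ (0\le k\le3),\\
\|z\|_{-1,d}\le\|z\|_{0,d},\qquad d^{-3/2}\|z\|_{V^*}\le\|z\|_{-1,d}\le d^{-5/2}\|z\|_{V^*}.
\end{gathered}
\end{equation}
For a function $N$ of time, let $[N]^2:=\sup_I\int_IN^2d^{-6}\,{\rm d}t$, where $I\subset(0,T_0)$ ranges over the intervals on which $s$ increases by one. On such an interval $t$ varies by a bounded factor. Hence
\begin{equation}\label{avg}
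\int_0^t\tau^kN(\tau)^2\,{\rm d}\tau\le c_k[N]^2t^{k+1}\quad\text{for }k>-1 .
\end{equation}

Let $W_5:=\{z\in H^5(\Omega):z,\Delta z\in W\}$ and $\mathcal X:=H^1(0,T_0;V^*)\cap L^2(0,T_0;W_5)$. Define $\mathcal A:W_5\to V^*$ by $\langle\mathcal Az,\zeta\rangle:=(m(\phi_0)\nabla A^2z,\nabla\zeta)$. Consider the problem
\begin{equation}\label{lin}
\dt z+\mathcal Az=\mathsf f,\qquad z(0)=0 .
\end{equation}
Test with $z+A^2z$ and apply Lions' theorem in the triple $(W_5,W,V^*)$. This gives a unique solution $z\in\mathcal X$, which depends boundedly on $\mathsf f\in L^2(0,T_0;V^*)$, uniformly in $T_0\le1$. Moreover, if $\mathsf f=\mathsf f_1+\mathsf f_2$, then
\begin{equation}\label{lin1}
|z|_t:=\|z\|_{C^0([0,t];W)}+\|z\|_{L^2(0,t;H^5)}\le c_*\bigl(\|\mathsf f_1\|_{L^2(0,t;V^*)}+\|\mathsf f_2\|_{L^1(0,t;W)}\bigr).
\end{equation}
We also need the weighted estimate
\begin{equation}\label{lin2}
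\|z\|_\sharp:=\sup_{0<t\le T_0}\|z/\varpi\|_{2,d}+\bigl[\|z/\varpi\|_{5,d}\bigr]\le c_*\bigl[\|\mathsf f/\omega\|_{-1,d}\bigr].
\end{equation}
By approximation, it suffices to prove it when $\mathsf f$ vanishes near $t=0$. The function $\rho:=z/\varpi$ solves $d^6\dt\rho+\gamma\rho+d^6\mathcal A\rho=\mathsf f/\omega$. Test with $d^{-3}(\rho+Kd^4A^2\rho)$, where $K\ge1$, and put $\mathsf y:=d^{-3}(\|\rho\|^2+Kd^4\|A\rho\|^2)$. Since $d^6/t=d$, we obtain
\begin{align*}
&\tfrac12d^6\mathsf y'+(\gamma-\tfrac d{10})\mathsf y+Km_*d^7\|\nabla A^2\rho\|^2\\
&\qquad\le m^*d^3\|\nabla A^2\rho\|\|\nabla\rho\|+K\|\mathsf f/\omega\|_{-1,d}\|\rho\|_{5,d}.
\end{align*}
As $d^{-1}\|\nabla\rho\|^2\le\mathsf y$, the first term on the right is absorbed if $K$ is large. Thus
\[
\frac{{\rm d}\mathsf y}{{\rm d}s}+c_*^{-1}\bigl(\mathsf y+\|\rho\|_{5,d}^2\bigr)\le c_*\|\mathsf f/\omega\|_{-1,d}^2,
\]
and integration in $s$ gives \eqref{lin2}.

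\step{The fixed point map}
By \eqref{scaled}, there is $r_0\in(0,1]$, depending only on $\Omega$, such that $\|\rho\|_{2,d}\le r_0$ implies $\|\rho\|_\infty\le1$. Let $\mathcal K$ be the set of $(\theta,z)\in\mathcal X^2$ with
\[
|\theta|_t\le t^{0.98}\ \text{ for }t\le T_0,\qquad\|z\|_\sharp\le r_0,\qquad\|(\dt\theta,\dt z)\|_{L^2(0,T_0;V^*)}\le1 .
\]
It is nonempty, convex and weakly compact. Given $(\theta,z)\in\mathcal K$, put
\begin{gather*}
\tilde\psi:=\Psi+z/\varpi,\qquad\psi:=\varpi\tilde\psi,\qquad\phi_2:=\phi_0+\theta,\qquad\phi_1:=\phi_2+\psi,\\
N:=1+\|z/\varpi\|_{5,d},\qquad M:=d^{-1}+\|\phi_1\|_{H^5}+\|\phi_2\|_{H^5}.
\end{gather*}
Then $[N]\le2$ and $[d^3M]\le\|M\|_{L^2(0,T_0)}=o(1)$. Moreover,
\begin{equation}\label{psi}
\|\psi\|_\infty\le c\varpi,\quad\|\psi\|_W\le c\varpi d^{-1/2},\quad\|\psi\|_{H^5}\le c\varpi d^{-7/2}N,\quad\|\phi_i-\phi_0\|_W\le ct^{0.98}.
\end{equation}
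For small $T_0$, Lemma~\ref{prof} gives $\tilde\psi\ge1$ on the layer
\[
\mathcal S_t:=\{x:\ x'/d\in\supp b,\ \ell\le x_3\le2\ell\},
\]
whose volume is $cd^3\eps$.

For $i=1,2$, write $\eta_i:=\eta(\phi_i)$, $\lambda_i:=\lambda(\phi_i)$ and $L_i\zt:=-\div(\eta_iD\zt)+\lambda_i\zt$. For $i=0,1,2$, let $\mu_i:=A^2\phi_i+G(\phi_i)$. We define
\begin{equation}\label{defv}
\begin{gathered}
\vv_2:=d^{-5}\eps^{1-\beta}\,\nabla_y^\perp\Bigl(\frac{b(y')J(y_3/\eps)}{\tilde\psi}\Bigr),\\
\uu:=L_2\vv_2-\mu_2\nabla\phi_2,\qquad\vv_1:=B_{\phi_1}(\mu_1\nabla\phi_1+\uu).
\end{gathered}
\end{equation}
The field $\vv_2$ is divergence free and supported in $\mathcal S_t$. We show below that $\uu\in L^2(0,T_0;\HH)$. Thus both $(\vv_1,\phi_1,\mu_1)$ and $(\vv_2,\phi_2,\mu_2)$ satisfy \eqref{e1} with the same force.

Define $\mathcal N_i\in V^*$ by $\langle\mathcal N_i,\zeta\rangle:=(m(\phi_i)\nabla\mu_i,\nabla\zeta)-(S(\phi_i),\zeta)$, and let
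\[
\mathcal Q_\theta:=\mathcal N_2-\mathcal N_0-\mathcal A\theta,\qquad\mathcal Q_\psi:=\mathcal N_1-\mathcal N_2-\mathcal A\psi .
\]
Let $\hat\theta$ and $\hat z$ solve \eqref{lin} with the respective right-hand sides
\begin{align}
\mathsf f_\theta&:=-\mathcal N_0-\mathcal Q_\theta-\kappa\vv_2\cdot\ee_3-\vv_2\cdot\nabla\theta,\label{ft}\\
\mathsf f_z&:=-(\dt+\mathcal A)(\varpi\Psi)-(\vv_1-\vv_2)\cdot\nabla\phi_1-\vv_2\cdot\nabla\psi-\mathcal Q_\psi .\label{fz}
\end{align}
At a fixed point of $(\theta,z)\mapsto(\hat\theta,\hat z)$, both triples also satisfy \eqref{e2}. We now prove that this map sends $\mathcal K$ into itself.

\step{First estimate: the remainders}
Differentiating \eqref{G}, and using the bound for $\phi_i$ in $W$, we find
\[
\|G(\phi_1)-G(\phi_2)\|_V\le c\bigl(\|\psi\|_{H^3}+M\|\psi\|_W\bigr),\qquad\|\mu_i\|_V\le cM .
\]
Apart from the source terms, $\mathcal Q_\psi$ is the negative weak divergence of
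\[
(m(\phi_1)-m(\phi_0))\nabla A^2\psi+m(\phi_1)\nabla(G(\phi_1)-G(\phi_2))+(m(\phi_1)-m(\phi_2))\nabla\mu_2 .
\]
We have $t^{0.98}\le d^2$ and $\|\psi\|_{H^3}\le d^2\|\psi\|_{H^5}+cd^{-1}\|\psi\|_W$. The same reasoning applies to $\theta$. Hence
\begin{gather}
\|\mathcal Q_\psi\|_{V^*}\le c\bigl(d^2\|\psi\|_{H^5}+M\|\psi\|_W\bigr),\qquad\|\mathcal Q_\theta\|_{V^*}\le c\bigl(d^2\|\theta\|_{H^5}+M\|\theta\|_W\bigr),\label{Q}\\
\|\mu_1\nabla\phi_1-\mu_2\nabla\phi_2\|\le c\bigl(\|\psi\|_{H^5}+M\|\psi\|_W\bigr).\label{cap}
\end{gather}

\step{Second estimate: the layer, the force and $\hat\theta$}
By \eqref{scaled} and interpolation, $|\nabla_y^k\tilde\psi|\le cN^{k/3}$ for $k\le3$. So the $y$-derivatives of $1/\tilde\psi$ up to order three are $O(N)$ on $\mathcal S_t$. It follows that
\begin{gather}
\ell^k|\nabla^k\vv_2|\le cd^{-5}\eps^{-\beta}N\quad(k=0,1,2),\qquad|\vv_2\cdot\ee_3|\le cd^{-5}\eps^{1-\beta}N,\label{v2}\\
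D\vv_2=d^{-6}\eps^{-1-\beta}\Bigl(\frac{b\,J''(y_3/\eps)}{2\tilde\psi}\,\mathbb S+O(\eps N)\Bigr).\label{Dv2}
\end{gather}
On $\mathcal S_t$ we have $\eta_2\le c\ell^2$ and $|\nabla\eta_2|\le c\ell(1+|\nabla\theta|)$. Therefore
\begin{equation}\label{force}
\|\vv_2\|+\|L_2\vv_2\|\le cd^{-5}\eps^{-\beta}N\bigl(d^{3/2}\eps^{1/2}+\|\nabla\theta\|\bigr)\le c\,t^{-0.46}N .
\end{equation}
By \eqref{avg}, the right-hand side is $o(1)$ in $L^2(0,T_0)$. In particular, $\uu$ is bounded in $L^2(0,T_0;\HH)$.

Near the origin, the traces of a function in $V$ on horizontal planes are uniformly bounded in $L^4$. Hence \eqref{v2} gives
\[
\|\vv_2\cdot\ee_3\|_{V^*}\le cd^{-5}\eps^{1-\beta}N\,\ell\,d^{3/2}=c\,t^{0.49}N .
\]
Also $\|\vv_2\cdot\nabla\theta\|_{V^*}\le c\|\vv_2\|\|\theta\|_W$. The function $\mathcal N_0$ is smooth and constant near $\Gamma$, so it belongs to $W$. From \eqref{lin1}, \eqref{avg} and \eqref{Q} we conclude that
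\begin{equation}\label{theta}
|\hat\theta|_t\le ct+ct^{0.99}+o(1)t^{0.98}=o(1)t^{0.98},\qquad\|\mathsf f_\theta\|_{L^2(0,T_0;V^*)}=o(1).
\end{equation}

\step{Third estimate: the difference of the velocities}
Let $\UU:=\omega(\UU^\eps+\UU^r)$ and $\RR:=\vv_1-\vv_2-\UU$. We call $\omega^{-1}d^{-3/2}\|\cdot\|$ the \emph{size} of a function on $\Omega$. Our claim is that
\begin{equation}\label{R}
\text{the size of $\RR$ is at most }\ c_*\delta+o(1)N+cd^3M .
\end{equation}
Since $\vv_2+\UU$ is divergence free and compactly supported in $\Omega$, \eqref{defv} gives
\[
\RR=B_{\phi_1}\bigl((L_2-L_1)\vv_2-L_1\UU+\mu_1\nabla\phi_1-\mu_2\nabla\phi_2\bigr).
\]
The operator $L_*$ is invariant under dilations, and $B_{\phi_1}$ annihilates gradients of test functions. With $\eta^\flat:=\eta_1-2c_0x_3^2$, we can therefore write $\RR=B_{\phi_1}(\div(\Xi_1+\Xi_2)+\bs\rho)$, where
\begin{align*}
\Xi_1&:=(\eta_1-\eta_2)D\vv_2-\omega d\,\Sigma^\eps,\qquad\Xi_2:=\omega\eta^\flat D_x\UU^\eps,\\
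\bs\rho&:=-\omega(\EE^\eps+L_*\UU^r+\nabla_yP)+\omega\div(\eta^\flat D_x\UU^r)-(\lambda_1-\lambda_0)\UU\\
&\qquad-(\lambda_1-\lambda_2)\vv_2+(\mu_1\nabla\phi_1-\mu_2\nabla\phi_2).
\end{align*}
The tensors $\Xi_i$ are symmetric and supported in $\{|x|\le cd,\ x_3\ge\ell\}$. On this set $\alpha(\phi_1)\ge x_3/c$, by \eqref{psi}. Testing \eqref{B} with $\RR$, we obtain
\begin{equation}\label{R2}
\|\RR\|\le c_*\|\bs\rho\|+c\|\Xi_1/x_3\|+c\|\Xi_2/x_3\| .
\end{equation}

The main cancellation takes place in $\Xi_1$. Since $t^{0.98}/\ell=t^{0.28}$, Taylor's formula gives on $\mathcal S_t$
\[
\eta_1-\eta_2=\psi\int_0^1\eta'(\phi_2+\tau\psi)\,{\rm d}\tau=\frac{4c_0}\kappa\,x_3\,\varpi\tilde\psi\,\bigl(1+O(t^{0.28})\bigr).
\]
Multiply this by \eqref{Dv2}. The factor $\tilde\psi$ cancels, and by \eqref{J} the leading term is exactly $\omega d\,\Sigma^\eps$. Hence $|\Xi_1|\le c\,\omega d\,\eps^{-\beta}t^{0.28}N$ on $\mathcal S_t$, and $\Xi_1=0$ elsewhere. The size of $\Xi_1/x_3$ is thus at most
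\[
c\,\eps^{-1/2-\beta}t^{0.28}N=c\,t^{0.02}N .
\]
On the support of $\Xi_2$ we have $|\eta^\flat|\le cx_3(x_3^2+t^{0.98})$. By \eqref{Ueps}, the size of $\Xi_2/x_3$ is at most
\[
c\bigl(d+t^{0.98}d^{-1}\eps^{-3/2-\beta}\bigr)\le c\,t^{0.02}.
\]
For $|x|\le cd$ we also have
\[
|\eta^\flat|\le cd^3,\qquad|\nabla\eta^\flat|\le c\bigl(d^2+d|\nabla(\phi_1-\phi_0)|\bigr),\qquad|\lambda_1-\lambda_0|\le c(|x_3|+t^{0.98}).
\]
Combining these bounds with \eqref{profile}, \eqref{Ueps}, \eqref{psi}, \eqref{v2} and \eqref{cap}, we see that the five terms of $\bs\rho$ have sizes at most
\[
\delta+o(1),\qquad c(d+d^{-3/2}t^{0.98}),\qquad cd,\qquad cd\eps^{1/2-\beta}N,\qquad c(dN+d^4M),
\]
in this order. Now \eqref{R} follows from \eqref{R2}.

\step{Fourth estimate: $\hat z$}
We rewrite \eqref{fz} as
\begin{align*}
-\mathsf f_z&=\bigl\{(\dt+\mathcal A)(\varpi\Psi)+\kappa\UU\cdot\ee_3\bigr\}+\UU\cdot\nabla(\phi_1-\phi_0)+\vv_2\cdot\nabla\psi\\
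&\qquad+\RR\cdot\nabla\phi_1+\mathcal Q_\psi .
\end{align*}
The function $(\dt+\mathcal A)(\varpi\Psi)$ equals $\omega(\gamma\Psi-m_0\Delta_y^3\Psi+O(d))$ and is supported in $|x|\le cd$. By \eqref{profile} and \eqref{Ueps}, the term in braces has size at most $\delta+o(1)$. The second term has size at most $c\eps^{-1-\beta}d^{-3/2}t^{0.98}=ct^{0.17}$. Using $\|\vv_2\cdot\nabla\psi\|\le\|\vv_2\|_3\|\nabla\psi\|_6$, we bound the size of the third by $c\eps^{1/3-\beta}N$. For the last two terms, \eqref{scaled}, \eqref{psi} and \eqref{Q} give
\[
\|\RR\cdot\nabla\phi_1\|_{-1,d}\le\bigl(\|\nabla\phi_0\|_\infty+cd^{-1}t^{0.98}\bigr)d^{-3/2}\|\RR\|,\qquad\|\mathcal Q_\psi\|_{-1,d}\le c\,\omega(d^2N+d^3M).
\]
Together with \eqref{R}, this yields $\|\mathsf f_z/\omega\|_{-1,d}\le c_*\delta+o(1)N+cd^3M$. By \eqref{lin2},
\begin{equation}\label{zhat}
\|\hat z\|_\sharp\le c_*\delta+o(1),\qquad\|\mathsf f_z\|_{L^2(0,T_0;V^*)}=o(1).
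\end{equation}

\step{Conclusion}
Choose $\delta$ so that $c_*\delta\le r_0/2$ in \eqref{zhat}, and then choose $T_0<T$ small. By \eqref{theta} and \eqref{zhat}, the map $(\theta,z)\mapsto(\hat\theta,\hat z)$ sends $\mathcal K$ into itself.

The map is continuous for the weak topology, which is metrizable on $\mathcal K$. Indeed, a weakly convergent sequence in $\mathcal K$ converges strongly in
\[
C^0([0,T_0];W^{1,4}(\Omega))\cap L^2(0,T_0;C^3(\overline\Omega)).
\]
Along a subsequence, $\vv_2$ and $L_2\vv_2$ then converge in $\HH$ for a.e.\ time, and by \eqref{force} weakly in $L^2(0,T_0;\HH)$. The potentials $\mu_i$ converge weakly in $L^2(0,T_0;V)$. Thus $\uu$ converges weakly in $L^2(0,T_0;\HH)$, and so does $\vv_1$, by Lemma~\ref{stab}. Consequently \eqref{ft} and \eqref{fz} converge weakly in $L^2(0,T_0;V^*)$ to the expressions associated with the limit. Continuity follows because \eqref{lin} is linear.

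The Schauder--Tychonoff theorem now provides a fixed point. With $w_i:=A\phi_i+f(\phi_i)$, it gives two solutions on $(0,T_0)$ with the same initial datum $\phi_0$ and the same force $\uu$. Their regularity follows from $\phi_i\in\mathcal X$ and \eqref{Bb}. They are distinct, since
\[
\phi_1(t)-\phi_2(t)\ge\varpi(t)>0\quad\text{on }\mathcal S_t,\quad\text{for }0<t\le T_0 .
\]
Finally, extend $\uu$ by zero and continue both solutions from $\phi_i(T_0)\in W$ up to time $T$ by Theorem~\ref{T1}. This proves Theorem~\ref{T2}.

\end{document}
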